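\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Gradient walk across the critical set of a $p$-harmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gradient walk of a $p$-harmonic function in $\R^n$ with no cutoff at small gradients and no assumption on the critical set. For $1<p<p_n$, where $p_n>4$, its value converges uniformly to the function at an algebraic rate, which is better than first order in the step size when $p<3$. In the same range, every solution of the associated martingale problem represents the function. For all $1<p<\infty$ we construct a strong Markov solution with this property. We also improve the known rate for the walk with a cutoff.
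\end{abstract}

\maketitle

\section{Introduction}

Peres and Sheffield \cite{PS} showed that tug-of-war games with noise approximate the solutions of
\[
\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0,
\]
and that pulling along $\pm\nabla u$ is almost optimal if $u$ has no critical points. Luiro and Parviainen \cite{LP} studied the Markov chain in which both players follow this rule although $\nabla u$ may vanish. They named it the gradient walk.

Their results are of two kinds. Let $\eps$ be the step size, $\alpha$ a H\"older exponent of the gradient, and $\alpha'<\alpha/2$. For a general $u$, they replace the walk by a deterministic outward step on the set $\{|\nabla u|<\eps^{\alpha'}\}$ and obtain the error bound $C\eps^{\alpha'}$ \cite[Theorem 3.3]{LP}. Without this cutoff, they prove convergence, with no rate, if $u$ has finitely many critical points \cite[Theorem 4.2]{LP}. They also represent $u$ by a diffusion if there is a single critical point \cite[Theorem 4.1]{LP}. For $n\ge3$ critical points need not be isolated, and little is known about the size of the critical set.

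Our main result, Theorem \ref{thm:main}, removes the cutoff and the hypothesis on the critical set at the same time. It holds in every dimension for $1<p<p_n$, where $p_n>4$. The error is $O(\eps^\sigma)$ with some $\sigma>1$ if $p<3$, with any $\sigma<1$ if $p=3$, and with some $\sigma>(4-p)/(p-2)$, $\sigma>0$, if $3<p<p_n$. By Theorem \ref{thm:every}, in the same range every solution of the martingale problem represents $u$.

The remaining results have no upper restriction on $p$. Theorem \ref{thm:exist} gives a diffusion representation of every $p$-harmonic function. Theorem \ref{thm:surf} allows the critical set to be any subset of finitely many hypersurfaces. Theorem \ref{thm:rates} gives the rate $\eps^\alpha$ in the plane, and raises the exponent for the walk with a cutoff to $2\alpha/3$. We fall short of the full statement that one would like: for $n\ge3$, $p\ge p_n$ and an arbitrary critical set, we do not know whether the walk without a cutoff converges. Nor do we claim that our exponents are optimal.

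The convergence of game values \cite{MPR,dTMP} rests on uniqueness for the nonlinear equation. Fixing the strategies leads instead to a linear equation with discontinuous coefficients, and for such equations uniqueness can fail \cite{Na}. We therefore estimate directly the time that the walk spends where the direction of $\nabla u$ is unstable.

The starting point is that a power of $|\nabla u|$ is a subsolution of the linear equation. For the power $p$ this was used by Jin and Silvestre \cite{JS}, and the algebra for other powers is close to that in \cite{DPZZ,Sa}. The discrete walk does not respect this inequality near the critical set, and most of the work goes into repairing it. For this we adapt the doubling property of Green measures \cite{Bau,FS}, the device of discarding cubes of fast growth \cite{Ko}, and the idea of mean porosity \cite{KR}. Kim \cite{Ki} has recently used a related covering to improve Hessian estimates with respect to Lebesgue measure.

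\subsection{Background}
Let $B=B(0,1)\subset\R^n$, $n\ge2$, and let $u$ be $p$-harmonic in $B(0,1+\gamma)$, where $0<\gamma\le1$. Write
\[
\lambda=|\nabla u|,\qquad Z=\{\lambda=0\},\qquad
A(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad A(0)=I.
\]
Set $a=A(\nabla u)$ in $B(0,1+\gamma)$ and $a=I$ elsewhere. Outside $Z$ the function $u$ is smooth and $\tr(aD^2u)=0$.

For $p\ge2$, a step of the gradient walk from $x\notin Z$ has the law
\begin{equation}\label{eq:step}
\mu_x=\beta\,\mathcal L_{B(x,\eps)}+\frac{1-\beta}{2}\big(\delta_{x+\eps\nu}+\delta_{x-\eps\nu}\big),
\qquad \nu=\frac{\nabla u(x)}{|\nabla u(x)|},\quad \beta=\frac{n+2}{n+p}.
\end{equation}
Here $\mathcal L_S$ is the uniform distribution on $S$. For $x\in Z$ we take $\mu_x=\mathcal L_{B(x,\eps)}$. This is the walk of \cite[Section 4.2]{LP}. For $1<p<2$ we let $\mu_x$ be the uniform distribution on the ellipsoid $x+\eps a(x)^{1/2}B$. If $\tau$ is the exit time of the walk $(x_k)$ from $B$, its value is
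\[
u_\eps(x)=\E^x[u(x_\tau)].
\]

The step is symmetric and its covariance is a multiple of $\eps^2a(x)$. Far from $Z$ it therefore changes $u$ by $O(\eps^4)$ on average, and there are about $\eps^{-2}$ steps. At a critical point the mean change can be much larger. For $n\ge3$ and $p$ slightly above $2$, Arroyo, Calder and Parviainen \cite[Section 2]{ACP} construct homogeneous solutions of degree $d<2$ with nonzero spherical mean. For these,
\[
2\|u_\eps-u\|_{L^\infty(B)}\ge\Big|\int u\,d\mu_0-u(0)\Big|=c\,\eps^{d}.
\]
Thus critical points do affect the rate, and the visits to their neighborhood have to be counted.

\section{Preliminaries}

After decreasing $\gamma$ and multiplying $u$ by a constant, we assume that $|u|\le1$. Unless stated otherwise, constants do not depend on $u$, $\eps$ or the starting point.

By \cite{DB,To}, there is $\alpha=\alpha(n,p)\in(0,1)$ such that
\begin{equation}\label{eq:holder}
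\sup_{B(x,s)}\lambda\le \frac Cs\sup_{B(x,2s)}|u|,\qquad
[\nabla u]_{C^{\alpha}(B(x,s))}\le \frac{C}{s^{\alpha}}\sup_{B(x,2s)}\lambda
\end{equation}
whenever $B(x,2s)\subset B(0,1+\gamma)$. Any exponent with this property may be used below. For $p>2$ one can take $\alpha>1/(p-1)$ by \cite{LO}, but we do not need this. In particular, $\nabla u$ is bounded in $C^\alpha(B(0,1+\gamma/2))$.

We call $x$ \emph{$s$-regular} if $\lambda(x)>0$ and $|\nabla u-\nabla u(x)|\le\lambda(x)/2$ in $B(x,s)\subset B(0,1+\gamma)$. Rescaling, \eqref{eq:holder} and the Schauder estimates \cite{GT} then give
\begin{equation}\label{eq:schauder}
|D^ju|\le C\lambda(x)s^{1-j}\quad\text{in }\overline B(x,s/2),\qquad 1\le j\le4 .
\end{equation}
The constants in \eqref{eq:holder} and \eqref{eq:schauder} depend only on $n$ and $p$. They and $\alpha$ can be chosen uniformly for $3\le p\le5$.

To treat walks and diffusions together, we isolate the properties that we use. Let $(x_k)$ be an adapted sequence starting at a point $x_0\in B$, and let $\tau$ be a stopping time such that $x_k\in B$ for $k<\tau$. Denote conditional expectation at time $k$ by $\E_k$, and put
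\[
\xi_k=x_{k+1}-x_k,\qquad \Gamma_k=\E_k[\xi_k\otimes\xi_k],\qquad
\Delta_k\varphi=\E_k[\varphi(x_{k+1})]-\varphi(x_k).
\]
Let $\theta=\min\{1,p-1\}/(n+p+1)$. The chain is \emph{admissible} if the following hold on $\{k<\tau\}$, with constants $\kappa\ge\theta$ and $C_0$ depending only on $n$ and $p$.
\begin{itemize}
\item[(A1)] $|\xi_k|\le\eps$, $\E_k\xi_k=0$ and $\Gamma_k\ge\theta\eps^2I$.
\item[(A2)] If $x_k$ is $s$-regular and $s\ge2\eps$, then
\[
|\Gamma_k-\kappa\eps^2a(x_k)|\le C_0\eps^3s^{-1},\qquad
|\Delta_ku|\le C_0\eps^4\lambda(x_k)s^{-3}.
\]
\end{itemize}
The gradient walk is admissible. Its covariance is $\eps^2a/(n+p)$ in the case \eqref{eq:step} and $\eps^2a/(n+2)$ in the other cases. In the Taylor expansion of $\Delta_ku$, the odd terms vanish by symmetry, the second order term vanishes by the equation, and \eqref{eq:schauder} bounds the remainder. Note that at critical points any rule satisfying (A1) would do.

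The \emph{occupation measure} of the chain is
\[
G(S)=\eps^2\,\E\sum_{k<\tau}\one_S(x_k).
\]
For locally bounded Borel functions $\varphi$ we have
\begin{equation}\label{eq:dynkin}
\E[\varphi(x_\tau)]-\varphi(x_0)=\E\sum_{k<\tau}\Delta_k\varphi .
\end{equation}
Indeed, this identity for $\varphi=|x|^2$ and truncations of $\tau$ gives $G(\R^n)=\eps^2\E\tau\le4/(n\theta)$, and the general case follows.

Our first tool is a discrete version of the doubling property in \cite{Bau,FS}. It uses only (A1) and the boundedness of the stopped chain.

\begin{proposition}\label{prop:doubling}
For $N\ge1$ there is $C=C(n,\theta,N)$ such that, for all $z\in\R^n$ and $s\ge C\eps$,
\[
G(B(z,Ns))\le C\big[G(B(z,s))+s^2\,\Pb(x_\tau\in B(z,2Ns))\big].
\]
\end{proposition}

\begin{proof}
Let $\psi(x)=\exp(-|x-z|^2/(\theta s^2))$ and $\varphi=(\psi-e^{-4N^2/\theta})_+$. By (A1),
\[
\tfrac12\tr(\Gamma_kD^2\psi(x_k))\ge\frac{\eps^2}{\theta s^2}\Big(\frac{2|x_k-z|^2}{s^2}-1\Big)\psi(x_k).
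\]
The Taylor remainder is $O(\eps^3s^{-3})$. Hence, if $s/\eps$ is large, $\Delta_k\psi\ge c\eps^2s^{-2}$ for $s\le|x_k-z|<2Ns$, and $\Delta_k\psi\ge-C\eps^2s^{-2}$ for $|x_k-z|<s$. We have $\Delta_k\varphi\ge\Delta_k\psi$ if $x_k\in B(z,2Ns)$, and $\Delta_k\varphi\ge0$ otherwise. Since $0\le\varphi\le\one_{B(z,2Ns)}$, the claim follows from \eqref{eq:dynkin}.
\end{proof}

The second tool is the subsolution property. Put
\[
q_0=\max\Big\{p-2,\ \frac{n-p}{n-1}\Big\}\ge0 .
\]

\begin{proposition}\label{prop:bochner}
If $q>q_0$, there is $c=c(n,p,q)>0$ such that
\[
\tr(aD^2\lambda^q)\ge c\,\lambda^{q-2}|D^2u|^2\quad\text{outside }Z.
\]
\end{proposition}

\begin{proof}
Choose coordinates in which $\nabla u=\lambda e_1$ at the given point. Set $b=\sum_{i\ge2}u_{1i}^2$ and $h=\sum_{i,j\ge2}u_{ij}^2$. Differentiating $\tr(aD^2u)=0$ in the direction $e_1$ gives $\lambda\tr(aD^2u_1)=-2(p-2)b$. Therefore
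\begin{align*}
\tr\big(aD^2(\lambda^2/2)\big)&=|D^2u|^2+(p-2)(u_{11}^2+b)-2(p-2)b\\
&=(p-1)u_{11}^2+(4-p)b+h.
\end{align*}
Moreover $a\nabla\lambda\cdot\nabla\lambda=(p-1)u_{11}^2+b$, so the chain rule yields
\[
\tr(aD^2\lambda^q)=q\lambda^{q-2}\big[(p-1)(q-1)u_{11}^2+(q+2-p)b+h\big].
\]
The equation reads $\sum_{i\ge2}u_{ii}=-(p-1)u_{11}$, whence $h\ge(p-1)^2u_{11}^2/(n-1)$. As $q>q_0$, the bracket is at least $c(u_{11}^2+2b+h)=c|D^2u|^2$.
\end{proof}

\section{Evaluation of error scale by scale}

In this section we prove the main theorem. Nothing is assumed about $Z$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is $p_n\in(4,5]$ with the following property. Let $1<p<p_n$, and let $\sigma>0$ satisfy
\[
\sigma<
\begin{cases}
1+\alpha\min\Big\{3-p,\ \dfrac{p-1}{n-1}\Big\},& 1<p<3,\\[3mm]
\dfrac{p_n-p}{(p_n-3)(p-2)},& 3\le p<p_n.
\end{cases}
\]
Then there are $C,\eps_0>0$, depending only on $n,p,\gamma,\sigma$, such that for every $p$-harmonic $u:B(0,1+\gamma)\to[-1,1]$ and every $0<\eps<\eps_0$,
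\[
\|u_\eps-u\|_{L^\infty(B)}\le C\eps^\sigma .
\]
More generally, $\E\sum_{k<\tau}|\Delta_ku|\le C\eps^\sigma$ for every admissible chain.
\end{theorem}

We fix an admissible chain and let $1<p<\infty$ be arbitrary for the time being.

\subsection{Rough cubes}
Let $\ell_0$ be the largest power of $2$ below $\gamma/(100n^2)$. By a \emph{cube} we mean a half-open dyadic cube $Q$ that meets $B$ and has side $\ell(Q)\le\ell_0$. The closed concentric cube of side $t\ell(Q)$ is denoted by $tQ$. Thus $20nQ\subset B(0,1+\gamma/2)$. Set
\[
\omega(Q)=\max_{3Q}\lambda .
\]
We call $Q$ \emph{smooth} if $\osc_{3Q}\nabla u<\frac12\min_{3Q}\lambda$, and \emph{rough} otherwise. Here the oscillation is the diameter of the image.

If $Q$ is smooth, then its points are $\ell(Q)$-regular and $\lambda>\frac23\omega(Q)$ on $3Q$. If $Q$ is rough, then so are all cubes containing it, and
\begin{equation}\label{eq:rough}
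\omega(Q)\le3\osc_{3Q}\nabla u\le C\ell(Q)^\alpha .
\end{equation}

Let $K$ be a large constant, and let $\rho$ be the power of $2$ in $[K\eps,2K\eps)$. We take $\eps$ so small that $\rho\le\ell_0$. Denote by $\mathcal R$ the finite family of rough cubes with side at least $\rho$. For $x\in B$, let $Q(x)$ be the smallest member of $\mathcal R$ containing $x$. There are three cases:
\begin{itemize}
\item[(a)] there is no such member, and then $x$ is $\ell_0$-regular;
\item[(b)] $\ell(Q(x))>\rho$, and then $x$ is $\ell(Q(x))/2$-regular;
\item[(c)] $\ell(Q(x))=\rho$.
\end{itemize}

We will use Proposition \ref{prop:doubling} in the following form. If $D\subset4Q$ is a ball of radius $c\ell(Q)$, $\ell(Q)\ge\rho$, and $K$ is large depending on $c$, then
\begin{equation}\label{eq:doubling}
G(4Q)\le C\big[G(D)+\ell(Q)^2\pi(Q)\big],\qquad \pi(Q)=\Pb(x_\tau\in20nQ),
\end{equation}
with $C=C(n,\theta,c)$.

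We call $Q$ \emph{$M$-balanced} if $0<\max_{5Q}\lambda\le M\omega(Q)$. Near a rough balanced cube there is a ball on which the Hessian is large.

\begin{proposition}\label{prop:holes}
For $M\ge1$ there is $c=c(n,p,M)>0$ such that for each rough $M$-balanced cube $Q$ there is a ball $D_Q\subset4Q$ of radius $c\ell(Q)$ on which
\[
\tfrac23\omega(Q)\le\lambda\le M\omega(Q),\qquad
c\,\frac{\omega(Q)}{\ell(Q)}\le|D^2u|\le\frac1c\,\frac{\omega(Q)}{\ell(Q)} .
\]
No point belongs to more than $C(n,p,M)$ of the balls $D_Q$.
\end{proposition}

\begin{proof}
Write $\omega=\omega(Q)$ and $\ell=\ell(Q)$, and take $y_0\in3Q$ with $\lambda(y_0)=\omega$. By \eqref{eq:rough} there is $y_1\in3Q$ with $|\nabla u(y_1)-\nabla u(y_0)|\ge\omega/6$. Follow the segment from $y_0$ to $y_1$ until $|\nabla u-\nabla u(y_0)|$ first reaches $\omega/6$. On this part $\lambda\ge5\omega/6$, so $u$ is smooth there, and at one of its points $z$ we have $|D^2u(z)|\ge\omega/(18\sqrt n\,\ell)$.

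Since $B(z,\ell)\subset5Q$, estimate \eqref{eq:holder} gives $|\nabla u-\nabla u(z)|\le\omega/6$ in $B(z,c'\ell)$ for some $c'=c'(n,p,M)$. Thus $z$ is $c'\ell$-regular. By \eqref{eq:schauder} with $j=2,3$, the asserted bounds hold on a smaller ball centered at $z$.

Finally, if $x\in D_Q$, then $x\in4Q$ and $\ell(Q)$ is comparable to $\lambda(x)/|D^2u(x)|$. This leaves a bounded number of choices for $Q$.
\end{proof}

\subsection{Time spent in rough cubes}
The next estimate is the core of the proof.

\begin{proposition}\label{prop:key}
Let $q>q_0$. If $K$ is large enough, depending on $n,p,\gamma,q$, then
\[
\Sigma:=\sum_{Q\in\mathcal R}\frac{\omega(Q)^q}{\ell(Q)^2}\,G(Q)\le C(n,p,\gamma,q).
\]
\end{proposition}

\begin{proof}
We first bound $\Sigma$ by an integral of the Hessian. Let $M\ge2$, and suppose that $Q\in\mathcal R$ has $\omega(Q)>0$ and is not $M$-balanced. Then there is a dyadic cube $Q'\subset3Q$ of the same side with $\omega(Q')>M\omega(Q)$. If $Q'$ does not meet $B$, then $G(Q')=0$. Otherwise $Q'\in\mathcal R$, because $Q\subset3Q'$. Applying \eqref{eq:doubling} to the ball inscribed in $Q'$, we get
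\[
\frac{\omega(Q)^q}{\ell(Q)^2}G(Q)\le\frac{C_1}{M^q}\,\frac{\omega(Q')^q}{\ell(Q')^2}G(Q')+C_1\omega(Q)^q\pi(Q),
\]
where $C_1$ does not depend on $M$. Each $Q'$ arises from at most $3^n$ cubes. Fix $M$ so that $3^nC_1M^{-q}\le1/2$. The first terms on the right then sum to at most $\Sigma/2$. The cubes $20nQ$ of any one size have bounded overlap, so \eqref{eq:rough} gives
\[
\sum_{Q\in\mathcal R}\omega(Q)^q\pi(Q)\le C\sum_{j\ge0}(2^{-j}\ell_0)^{\alpha q}\le C.
\]
For the $M$-balanced cubes we apply \eqref{eq:doubling} with $D=D_Q$. By Proposition \ref{prop:holes}, we arrive at
\begin{equation}\label{eq:hardy}
\Sigma\le C\int_{\mathcal D}\lambda^{q-2}|D^2u|^2\,dG+C,
\end{equation}
where $\mathcal D$ is the union of the balls $D_Q$ over the $M$-balanced $Q\in\mathcal R$.

Next we modify $\lambda^q$ at the points where it is much smaller than its nearby values. Let $m$ be the convolution of $x\mapsto\sup_{B(x,\rho/8)}\lambda^q$ with a standard mollifier supported in $B(0,\rho/16)$. For $x\in B$,
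\begin{equation}\label{eq:m}
\sup_{B(x,\rho/16)}\lambda^q\le m(x)\le\sup_{B(x,\rho/4)}\lambda^q,\qquad
\sup_{B(x,\rho/16)}|D^2m|\le\frac C{\rho^2}\sup_{B(x,\rho/4)}\lambda^q .
\end{equation}
For $0<\delta<(2/(3M))^q$, define
\[
\Phi=\max\{\lambda^q,\delta m\},\qquad U=\{x\in B:\lambda(x)^q>\delta m(x)\},\qquad
g=\sum_{Q\in\mathcal R}\frac{\omega(Q)^q}{\ell(Q)^2}\one_Q .
\]
If $x\in D_Q\cap B$, then $B(x,\rho/4)\subset5Q$. Hence $m(x)\le M^q\omega(Q)^q$, while $\lambda(x)\ge\frac23\omega(Q)$. This shows that $\mathcal D\cap B\subset U$. We now estimate $\Delta_k\Phi$ on $\{k<\tau\}$.

Suppose first that $x_k\notin U$, and let $Q$ be the cube of side $\rho$ containing $x_k$. By \eqref{eq:m}, $\lambda(x_k)\le\delta^{1/q}\omega(Q)\le\frac23\omega(Q)$, so $Q$ is rough. Since $\Phi\ge\delta m$ with equality at $x_k$, (A1) and \eqref{eq:m} give
\begin{equation}\label{eq:outU}
\Delta_k\Phi\ge\delta\,\Delta_km\ge-C\delta\eps^2g(x_k).
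\end{equation}

Suppose then that $x_k\in U$. By \eqref{eq:m}, $\lambda\le\delta^{-1/q}\lambda(x_k)$ in $B(x_k,\rho/16)$. So by \eqref{eq:holder} the point $x_k$ is $c_\delta\rho$-regular. We use this in case (c), and the radii given by the cubes in cases (a) and (b). In each case $x_k$ is $s$-regular for some $s$ with
\[
s\ge c_\delta\rho,\qquad \lambda(x_k)^qs^{-2}\le C_\delta(1+g(x_k)).
\]
For large $K$ we have $s\ge2\eps$. By \eqref{eq:schauder}, $|D^j\lambda^q|\le C\lambda(x_k)^qs^{-j}$ on $\overline B(x_k,\eps)$ for $j=2,3$. Taylor's formula, (A2) and Proposition \ref{prop:bochner} now yield
\begin{equation}\label{eq:inU}
\begin{split}
\Delta_k\Phi\ge\Delta_k(\lambda^q)
&\ge\tfrac\kappa2\eps^2\tr(aD^2\lambda^q)(x_k)-C\eps^3\lambda(x_k)^qs^{-3}\\
&\ge c\,\eps^2\big(\lambda^{q-2}|D^2u|^2\big)(x_k)-C_\delta K^{-1}\eps^2(1+g(x_k)).
\end{split}
\end{equation}

We insert \eqref{eq:outU} and \eqref{eq:inU} into \eqref{eq:dynkin}. Since $0\le\Phi\le C$, $G(\R^n)\le C$ and $\int g\,dG=\Sigma$, this gives
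\[
\int_U\lambda^{q-2}|D^2u|^2\,dG\le C+(C\delta+C_\delta K^{-1})(1+\Sigma).
\]
Combine this with \eqref{eq:hardy}, and choose first $\delta$ small and then $K$ large. As $\Sigma$ is finite, it can be absorbed on the left.
\end{proof}

Proposition \ref{prop:key} suffices for $p<4$. To go further, we show that little time is spent in rough cubes on which the gradient is not very small.

\begin{proposition}\label{prop:sparse}
There is $c_n\in(0,1/2]$, depending only on $n$, such that the following holds for $3\le p\le5$ and large $K$. If $E_\ell$ is the union of the cubes $Q\in\mathcal R$ with $\ell(Q)=\ell$ and $\omega(Q)\ge\ell^2$, then
\[
G(E_\ell)\le C\ell^{c_n}.
\]
\end{proposition}

\begin{proof}
Continue the chain after time $\tau$ by independent steps uniform in $B(0,\eps)$, until it leaves $B(0,2)$. The extended chain satisfies (A1). Its occupation measure $G'$ satisfies $G'\ge G$ and $G'(\R^n)\le C$. Moreover, \eqref{eq:doubling} holds for $G'$ with $\pi(Q)=0$.

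Let $\mathcal F$ consist of the $32$-balanced cubes in $\mathcal R$. For $P\in\mathcal F$, Proposition \ref{prop:holes} and two applications of \eqref{eq:doubling} give
\[
\sum_{Q\in\mathcal F,\,Q\subset P}G'(Q)\le C\sum_{Q\in\mathcal F,\,Q\subset P}G'(D_Q)\le CG'(4P)\le C_2G'(P).
\]
Here $C_2$ depends only on $n$, since the constants involved are uniform for $3\le p\le5$. Fix an integer $j\ge2C_2$. The points of $P$ that lie in more than $j$ cubes of $\mathcal F$ contained in $P$ form a set of measure at most $G'(P)/2$.

Let $\mathcal N=\sum_{Q\in\mathcal F}\one_Q$. The set $\{\mathcal N>ij\}$ is the disjoint union of those $P\in\mathcal F$ that have exactly $ij$ strict ancestors in $\mathcal F$. By induction,
\begin{equation}\label{eq:JN}
G'(\{\mathcal N>ij\})\le C2^{-i},\qquad i=0,1,2,\dots
\end{equation}

Now let $\ell=2^{-J}\ell_0$, let $Q$ be one of the cubes forming $E_\ell$, and let $Q_0\supset\dots\supset Q_J=Q$ be its ancestors. They are all rough. The numbers $\omega(Q_i)$ are nonincreasing, and $\omega(Q_0)/\omega(Q_J)\le C4^J$. Since $5Q_i\subset3Q_{i-1}$, we have $\omega(Q_{i-1})>32\,\omega(Q_i)$ whenever $i\ge1$ and $Q_i\notin\mathcal F$. This can happen for at most $2J/5+C$ indices. Hence $\mathcal N\ge J/2-C$ on $E_\ell$, and \eqref{eq:JN} proves the claim with $c_n=1/(2j)$.
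\end{proof}

\subsection{Convergence rate}
It remains to add up the errors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dynkin}, it is enough to prove the last assertion. If $x_k$ is in case (a) or (b), we bound $\Delta_ku$ by (A2). In case (c) we use
\[
|\Delta_ku|\le\eps\,\omega(Q(x_k))\le(2K)^3\eps^4\rho^{-3}\omega(Q(x_k)).
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:error}
\E\sum_{k<\tau}|\Delta_ku|\le C\eps^2\Big(1+\sum_{\ell}\frac{W_\ell}{\ell^3}\Big),
\qquad W_\ell=\sum_{Q\in\mathcal R,\ \ell(Q)=\ell}\omega(Q)G(Q),
\end{equation}
where $\ell$ runs over the powers of $2$ in $[\rho,\ell_0]$. This holds for every $1<p<\infty$. Since $\sigma<2$, it suffices to show that $W_\ell\le C\ell^{1+\sigma}$.

Let $p<3$. Then $1-q_0=\min\{3-p,(p-1)/(n-1)\}>0$, and we can choose $q\in(q_0,1)$ with $1+\alpha(1-q)\ge\sigma$. By \eqref{eq:rough} and Proposition \ref{prop:key},
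\[
W_\ell\le C\ell^{\alpha(1-q)}\ell^2\,\Sigma\le C\ell^{1+\sigma}.
\]

Finally, set $p_n=3+1/(1-c_n)\in(4,5]$, and let $3\le p<p_n$. Then $q_0=p-2\ge1$ and $\sigma<1$. The cubes with $\omega(Q)<\ell^2$ contribute at most $C\ell^2$ to $W_\ell$. For $q>p-2$, H\"older's inequality and Propositions \ref{prop:key} and \ref{prop:sparse} bound the contribution of the others by
\[
(\ell^2\Sigma)^{1/q}G(E_\ell)^{1-1/q}\le C\ell^{2/q+c_n(1-1/q)}.
\]
As $q$ decreases to $p-2$, the last exponent tends to
\[
1+\frac{4-p+c_n(p-3)}{p-2}=1+\frac{p_n-p}{(p_n-3)(p-2)}>1+\sigma .
\]
Choosing $q$ close to $p-2$ completes the proof.
\end{proof}

\section{Large values of $p$}

The results of this section need no upper bound on $p$. In the first one we postpone the evaluation of the error near $Z$, as in \cite[Section 4]{LP}. Counting the visits lets us replace points by hypersurfaces.

\begin{theorem}\label{thm:surf}
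Let $1<p<\infty$. Suppose that $Z\cap\overline B\subset\bigcup_{i=1}^N\{f_i=0\}$, where $f_i\in C^2(\R^n)$ and $\nabla f_i\ne0$ on $\{f_i=0\}$. Then $\E[u(x_\tau)]-u(x_0)\to0$ as $\eps\to0$, uniformly over admissible chains. In particular, $u_\eps\to u$ uniformly in $B$.
\end{theorem}

\begin{proof}
Here constants may depend on $u$ and the $f_i$. Fix a small $t>0$, and let $Z_t=\{x:\dist(x,Z\cap\overline B)<t\}$. The function $\varphi=\sum_i(t^2+f_i^2)^{1/2}$ satisfies
\[
D^2\varphi\ge\sum_i\frac{t^2\,\nabla f_i\otimes\nabla f_i}{(t^2+f_i^2)^{3/2}}-CI\quad\text{in }B.
\]
For $\eps$ small depending on $t$, (A1) gives $\Delta_k\varphi\ge\eps^2(ct^{-1}\one_{Z_{2t}}(x_k)-C)$. Hence $G(Z_{2t})\le Ct$ by \eqref{eq:dynkin}.

We group some of the steps into blocks. A block begins when the chain is in $Z_t$ before time $\tau$ and no block is in progress. It ends when the chain first reaches distance at least $t$ from the point where the block began, or at time $\tau$. All steps in blocks start in $Z_{2t}$. By orthogonality of martingale increments, the squared displacements of the blocks have expected sum at most $G(Z_{2t})$. The expected number of blocks is therefore at most $1+Ct^{-1}$. Over each block $u$ changes by at most $Ct^{1+\alpha}$, by \eqref{eq:holder}.

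The other steps start in the compact set $\overline B\setminus Z_t$, whose points are $s$-regular for some $s=s(t)>0$. For these steps, (A2) gives $|\Delta_ku|\le C_t\eps^4$. Altogether
\[
|\E[u(x_\tau)]-u(x_0)|\le Ct^\alpha+C_t\eps^2 .
\]
Let $\eps\to0$ and then $t\to0$.
\end{proof}

For $p\ge2$, the \emph{walk with cutoff $\eta$} of \cite[Section 3]{LP} uses \eqref{eq:step} where $\lambda\ge\eta$. Elsewhere it jumps from $x$ to $x+\eps x/|x|$, or to $\eps e_1$ if $x=0$. We denote its value by $u_{\eps,\eta}$.

\begin{theorem}\label{thm:rates}
The following hold for all small $\eps$.
\begin{itemize}
\item[(i)] If $n=2$ and $1<p<\infty$, then $\|u_\eps-u\|_{L^\infty(B)}\le C\eps^\alpha$, where $C$ may depend on $u$.
\item[(ii)] If $n\ge2$, $2\le p<\infty$ and $\eta=\eps^{2\alpha/3}$, then $\|u_{\eps,\eta}-u\|_{L^\infty(B)}\le C\eps^{2\alpha/3}$.
\end{itemize}
\end{theorem}

\begin{proof}
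(i) We may assume that $u$ is not constant. The complex gradient of $u$ is quasiregular \cite{BI,Ma}. So its zeros are isolated, and near a zero $z$ it equals $\chi^N$, where $\chi$ is quasiconformal and $\chi(z)=0$. By the local quasisymmetry of $\chi$, for $x$ near $z$ the ratio $|\chi(y)-\chi(x)|/|\chi(x)|$ is uniformly small when $|y-x|/|x-z|$ is small. Hence, for small $\ell$, every rough cube of side $\ell$ lies within distance $C\ell$ of one of finitely many zeros. The number of rough cubes of each size is therefore bounded.

For $Q\in\mathcal R$ with side $\ell$ and center $z_Q$, consider the convex function $\varphi(x)=(\ell^2+((x-z_Q)\cdot e_1)^2)^{1/2}$. By (A1), $\Delta_k\varphi\ge c\eps^2\ell^{-1}\one_Q(x_k)$, and so $G(Q)\le C\ell$. With \eqref{eq:rough} this gives $W_\ell\le C\ell^{1+\alpha}$, and \eqref{eq:error} concludes the proof.

(ii) Applying \eqref{eq:dynkin} to $|x|$ and $|x|^2$ shows that the expected number of outward jumps is at most $2/\eps$, and that of the other steps at most $C\eps^{-2}$. At an outward jump, $|\Delta_ku|\le\eps(\eta+C\eps^\alpha)\le C\eps\eta$. At any other step, $x_k$ is $s$-regular with $s=c\lambda(x_k)^{1/\alpha}\ge2\eps$, by \eqref{eq:holder}. Thus $|\Delta_ku|\le C\eps^4\eta^{1-3/\alpha}=C\eps^2\eta$. The total error is at most $C\eta$.
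\end{proof}

\section{Diffusion representation}

Let $X$ be the coordinate process on $C([0,\infty);\R^n)$, and let $\tau_B$ be its exit time from $B$. A law with $X(0)=x$ \emph{solves the martingale problem} for $a$ from $x$ if
\[
\varphi(X(t))-\frac12\int_0^t\tr(aD^2\varphi)(X(s))\,ds
\]
is a martingale for every $\varphi\in C_c^2(\R^n)$. Solutions exist for all bounded, Borel, uniformly elliptic coefficients \cite{K80}, and $\tau_B$ is finite almost surely. Uniqueness is not assumed.

\begin{theorem}\label{thm:every}
Suppose that $1<p<p_n$, or that the hypothesis of Theorem \ref{thm:surf} holds. Then $u(X(t\wedge\tau_B))$ is a martingale under every solution of the martingale problem for $a$ from $x\in B$. In particular, $u(x)=\E[u(X(\tau_B))]$.
\end{theorem}

\begin{proof}
Let $T\le\tau_B$ be a stopping time. Put $t_0=0$, and let $t_{k+1}$ be the first time after $t_k$ at which $|X-X(t_k)|=\eps$. Set $x_k=X(t_k)$ and $\tau=\min\{k:t_k\ge T\}$. We check that this chain is admissible. By optional stopping,
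\[
\E_k\xi_k=0,\qquad \Gamma_k=\E_k\int_{t_k}^{t_{k+1}}a(X(r))\,dr,\qquad \tr\Gamma_k=\eps^2 .
\]
Since $a\ge\min\{1,p-1\}I$ and $\tr a\le n+p$, (A1) follows. If $x_k$ is $s$-regular with $s\ge2\eps$, then on $\overline B(x_k,\eps)$ we have $\tr(aD^2u)=0$, $\tr a=n+p-2$ and $|a-a(x_k)|\le C\eps/s$. Thus $\Delta_ku=0$, and (A2) holds with $\kappa=1/(n+p-2)$.

As $|x_\tau-X(T)|\le2\eps$, Theorem \ref{thm:main} or Theorem \ref{thm:surf} gives $\E[u(X(T))]=u(x)$ in the limit $\eps\to0$. Since $T$ was arbitrary, the claim follows.
\end{proof}

If we are allowed to choose the solution, no restriction is needed. The use of sup-convolutions below follows \cite{JJ}. It is also related to Jensen's theorem \cite{Je} that viscosity solutions of linear equations are limits of solutions of regularized ones.

\begin{theorem}\label{thm:exist}
Let $n\ge2$ and $1<p<\infty$. For every $p$-harmonic function $u$ in $B(0,1+\gamma)$ there is a strong Markov family $(\Pb^x)_{x\in\R^n}$ of solutions of the martingale problem for $a$ such that
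\[
u(x)=\E^x[u(X(\tau_B))]\quad\text{for all }x\in B.
\]
\end{theorem}

\begin{proof}
We use the following standard consequence of Krylov's estimate; see \cite[Chapter 2]{K80} and \cite[Chapter VI]{Bass}.
\begin{itemize}
\item[(S)] Let $\Pb_j$ solve the martingale problem for $a_j$ from $y_j$. Suppose that $y_j\to x$, and that $a_j\to a$ a.e.\ with common ellipticity bounds. Then a subsequence converges weakly to a solution $\Pb$ for $a$ from $x$. Along it,
\[
\E_j\Big[F\int_s^tg_j(X(r))\,dr\Big]\to\E\Big[F\int_s^tg(X(r))\,dr\Big]
\]
whenever $F$ is bounded and continuous and $g_j\to g$ boundedly a.e.
\end{itemize}
Krylov's estimate also shows that solutions spend zero time in Lebesgue null sets.

Take $0\le\zeta\in C_c^\infty(B(0,1+\gamma))$ with $\zeta=1$ on $B$, and define
\begin{gather*}
v=\zeta u,\qquad f=\tfrac12u\tr(aD^2\zeta)+a\nabla\zeta\cdot\nabla u,\\
Y(t)=v(X(t))-v(X(0))-\int_0^tf(X(s))\,ds .
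\end{gather*}
In $B$ we have $v=u$ and $f=0$. So it suffices to find a strong Markov family of solutions under which $Y$ is a martingale.

Let $V\Subset B(0,1+\gamma)$ be a ball containing the support of $\zeta$, and put
\[
u_j(x)=\sup_y\big(u(y)-j|x-y|^2\big),\qquad x\in V.
\]
For large $j$ the supremum is attained at a point $y$ with $|y-x|\le Cj^{-1/2}$. The function $u_j$ is semiconvex, and $\nabla u_j(x)=\nabla u(y)$ at its points of differentiability. Define $a_j=A(\nabla u_j)$ a.e.\ in $V$, and $a_j=a$ elsewhere. Then
\begin{equation}\label{eq:subsol}
\tr(a_jD^2u_j)\ge0\quad\text{a.e. in }V.
\end{equation}
Indeed, $D^2u_j=0$ a.e.\ on $\{\nabla u_j=0\}$. At any other point $x$ of twice differentiability, $u$ is smooth near $y$, $D^2u_j(x)\ge D^2u(y)$, and $a_j(x)=a(y)$.

We claim that $a_j\to a$ a.e. Outside $Z$ this is clear. Let $x\in V$ be a density point of $Z$. As $s\to0$, every point of $B(x,s)$ is within distance $o(s)$ of $Z\cap B(x,s)$. So \eqref{eq:holder} gives $\sup_{B(x,s)}\lambda\le\frac12\sup_{B(x,2s)}\lambda$ for all small $s$. Iterating, we find $|u(y)-u(x)|\le C_x|y-x|^2$. For $j>C_x$ the supremum defining $u_j(x)$ is attained only at $y=x$. Hence $a_j(x)=I=a(x)$ for a.e.\ such $x$ and all large $j$.

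Define $v_j$ and $f_j$ like $v$ and $f$, with $u_j,a_j$ in place of $u,a$. Then $v_j\to v$ uniformly and $f_j\to f$ boundedly a.e. The function $v_j$ is semiconvex, and $\frac12\tr(a_jD^2v_j)\ge f_j$ a.e.\ by \eqref{eq:subsol}. The Hessians of its mollifications are uniformly bounded below and converge a.e.\ to $D^2v_j$. Fix $x\in\R^n$ and $h>0$. By Fatou's lemma, any solution for $a_j$ from $x$ satisfies
\[
\E_j\Big[v_j(X(h))-v_j(x)-\int_0^hf_j(X(s))\,ds\Big]\ge0 .
\]
By (S), some solution for $a$ from $x$ has $\E[Y(h)]\ge0$. The same argument for $-u$ gives a solution with $\E[Y(h)]\le0$. A convex combination of the two has $\E[Y(h)]=0$.

By (S), the nonempty set of solutions from $x$ with $\E[Y(h)]=0$ is compact and depends upper semicontinuously on $x$. It therefore admits a Borel selection \cite[Section 12.1]{SV}. Concatenating the selected laws at the times $h,2h,\dots$ gives a solution under which $(Y(kh))_{k\ge0}$ is a martingale. Let $h=2^{-i}\to0$ and use (S) again. We conclude that the set $\mathcal C(x)$ of solutions from $x$ under which $Y$ is a martingale is nonempty.

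The sets $\mathcal C(x)$ are convex, and by (S) they are compact and upper semicontinuous in $x$. They are the solution sets of the martingale problem with the one additional test pair $(v,f)$, so they are stable under conditioning and concatenation at stopping times. Krylov's selection procedure (\cite{K73}, \cite[Section 12.2]{SV}) applies to any family with these properties. It produces a strong Markov family with $\Pb^x\in\mathcal C(x)$, and optional stopping at $\tau_B$ finishes the proof.
\end{proof}

\end{document}
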